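\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}

\title{Monodromy of hypersurfaces through general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an irreducible $n$-dimensional family of hypersurfaces in a complex projective variety $S$. We determine the Galois group of the members of $V$ passing through $n$ general points, under a condition on the first-order deformations of a general member. The only obstruction to permuting these members is a canonical covering of $S$ to which they lift. No homogeneity of $S$ or $V$ is required. We deduce the Galois groups of counts of curves on K3, del Pezzo, toric and abelian surfaces. On an arbitrary surface, the group of every component of the Severi variety of $\delta$-nodal curves in $|L|$ is the full symmetric group in an asymptotically optimal range $\delta\lesssim L^2/4$. Two examples show that our first-order condition cannot be omitted.
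\end{abstract}

\section{Introduction}

Let $S$ be a smooth complex projective variety of dimension at least $2$, and let $V$ be an irreducible $n$-dimensional family of integral hypersurfaces $C_v\subset S$. For a general $\bx=(x_1,\dots,x_n)\in S^n$, the set
\[\Sol(\bx):=\{v\in V \mid x_1,\dots,x_n\in C_v\}\]
is finite. Moving $\bx$ along loops permutes this set. The resulting group $G_V$ is the monodromy group, or Galois group, of the problem of interpolating $n$ points by a member of $V$.

When $S$ is a surface and $V$ is a Severi variety of nodal curves, the cardinality of $\Sol(\bx)$ is a Severi degree. These numbers have been studied intensively, see \cite{CH,Va} for rational surfaces, \cite{Mi} for toric surfaces, \cite{BL} for K3 surfaces and \cite{Go} for arbitrary ones. The group $G_V$ records the algebraic structure of the solutions, for instance whether they can be expressed by radicals. Its computation belongs to the Galois theory of enumerative problems, for which we refer to \cite{H79} and to the survey \cite{SY}. Counts of curves through points are among the problems put forward in \cite[\S 6]{FW}.

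The classical general result is Harris' uniform position theorem \cite{H80}: the intersection of a variety with general hyperplanes has full symmetric monodromy. See \cite{PS} for a refinement. If $V$ lies in a linear system, passing through a point is a hyperplane condition, but a very special one. Already for curves with two nodes, $n$ points depend on too few parameters to define a general linear subspace. Special conditions have been treated in settings with much symmetry, such as Schubert calculus \cite{SW} and sparse polynomial systems \cite{E,EL}. To our knowledge, $G_V$ has not been determined for Severi varieties on arbitrary surfaces, or even on K3 or toric surfaces.

We address the problem for arbitrary families. There is an evident obstruction. Suppose that the members of $V$ are birational images of the members of a family $V'$ on a covering $\pi:S'\to S$. Each lift of a solution then selects a preimage of each $x_i$, and the monodromy has to respect this information. We call $V$ \emph{primitive} if there is no such covering of degree larger than $1$. We show in Section \ref{sec:obs} that $V$ has a unique primitive lifting $V'$, and that $V$ is the quotient of $V'$ by a finite group $\Gamma$ of deck transformations of $\pi$. We obtain an \emph{obstruction map}
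\[\Psi:\Sol(\bx)\longrightarrow \big(\pi^{-1}(x_1)\times\dots\times\pi^{-1}(x_n)\big)\big/\Gamma ,\]
whose fibers have a common cardinality $k$. Let $\overline G_V$ be the monodromy group of $(S')^n/\Gamma\to S^n$.

Our hypothesis concerns the \emph{characteristic map} $\gamma_v:C_v\dashrightarrow\PP^{n-1}$, defined by the subspace $T_vV\subset H^0(\cO_{C_v}(C_v))$. Denote by $\Xi_v$ the closure of its image. We call $V$ \emph{ordinary} if one of the following holds for general $v$:
\begin{itemize}
\item[--] $\dim \Xi_v\geqslant 2$;
\item[--] $S$ is a surface, $\gamma_v$ is birational onto $\Xi_v$, and $\Xi_v$ is not a rational normal curve.
\end{itemize}
Both conditions force $n\geqslant3$.

\begin{Theorem}\label{thm:main}
If $V$ is ordinary, then $G_V$ contains every permutation of $\Sol(\bx)$ that preserves each fiber of $\Psi$. Consequently,
\[G_V\simeq\Sy_k\wr\overline G_V.\]
Moreover, the following are equivalent:
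\begin{enumerate}
\item[$(i)$] $G_V$ is the full symmetric group of $\Sol(\bx)$;
\item[$(ii)$] $V$ is primitive;
\item[$(iii)$] the members of $V$ through two general points form an irreducible variety.
\end{enumerate}
\end{Theorem}

The theorem requires no knowledge of the degenerate members of $V$, nor of the number of solutions. It therefore applies to Severi varieties whose global geometry is unknown. Denote by $V_\delta(L)$ the variety of integral curves in $|L|$ whose singularities are exactly $\delta$ nodes, and by $g$ their geometric genus.

\begin{Theorem}\label{thm:any}
Let $S$ be a smooth projective surface with a very ample divisor $A$. There is a constant $c=c(S,A)$ such that the following holds for all $L$ and $\delta$, and every irreducible component $V$ of $V_\delta(L)$.
\begin{enumerate}
\item[$a)$] If $g\geqslant c\,(A\cdot L)$, then $V$ is ordinary, so $G_V$ is given by Theorem \ref{thm:main}.
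\item[$b)$] If $4\delta\leqslant L^2-c\,(A\cdot L)$, then $G_V$ is the full symmetric group.
\end{enumerate}
\end{Theorem}

The coefficient $4$ is optimal, see Remark \ref{rem:sharp}. On special surfaces, the answer can be made explicit down to small genus.

\begin{Theorem}\label{thm:special}
Let $V$ be an irreducible component of $V_\delta(L)$ on a smooth projective surface $S$.
\begin{enumerate}
\item[$a)$] If $(S,L)$ is a very general primitively polarised K3 surface and $g\geqslant 3$, then $G_V$ is the full symmetric group.
\item[$b)$] The same holds if $S$ is a del Pezzo surface, $g\geqslant 1$ and $-K_S\cdot L\geqslant3$.
\item[$c)$] Let $S$ be toric with torus $S^\circ$, and let $g\geqslant1$. Let $C^\circ$ be the smooth locus of $C_v\cap S^\circ$ for general $v$, and let $Q$ be the cokernel of $H_1(C^\circ,\Z)\to H_1(S^\circ,\Z)$. Then $Q$ is finite and $G_V\simeq\Sy_k\wr Q^{n-1}$, where $Q^{n-1}$ acts on itself by translation.
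\item[$d)$] The conclusion of $c)$ holds if $S=S^\circ$ is abelian, $g\geqslant3$, and $V$ is replaced by the family of all translates of its members.
\end{enumerate}
\end{Theorem}

In $a)$, the Severi variety is irreducible for $g\geqslant4$ by \cite{BLC}. The curves counted by Bryan and Leung \cite{BL} are then permuted in all possible ways. The lattice quotient in $c)$ comes from \cite{LT}, where the corresponding sublattice distinguishes components of Severi varieties. Descriptions of monodromy groups by wreath products and by the fibers of a homological obstruction map appear, for other problems, in \cite{EL} and \cite{La}. Coverings to which a family of curves lifts were studied by Nori \cite{No} and Koll\'ar \cite{Ko}.

Some hypothesis on $\Xi_v$ is necessary, as Section \ref{sec:ex} shows. The main case that we do not settle is that of Severi varieties of rational curves, for which $\Xi_v$ is a rational normal curve. There we only obtain double transitivity for primitive families with $n\geqslant3$, see Remark \ref{rem:rational}.

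As in \cite{H79}, the proof combines transitivity on pairs with the existence of a transposition. Since $V$ is arbitrary, we cannot produce the transposition from an explicit degenerate configuration. We use instead the conormal line of a branch divisor. Every ramification point above the divisor computes this line, and this forces the ramification point to be unique.

In Section \ref{sec:two}, we apply this argument to the intersection points of two members of a family of curves. In Section \ref{sec:transp}, we show that two solutions can be transposed as soon as they are connected within the subfamily through $x_i$ and $x_j$, for all $i\neq j$. In Section \ref{sec:cover}, we construct a covering of $S$ from the failure of this condition and prove Theorem \ref{thm:main}. Section \ref{sec:severi} treats Severi varieties.

\section{Setting}\label{sec:setting}

A \emph{family} on $S$ is an irreducible locally closed subvariety $V$ of the Hilbert scheme of $S$ whose members are integral hypersurfaces. We assume $n=\dim V\geqslant2$. Put
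\[\cC^j:=\{(v,x_1,\dots,x_j)\in V\times S^j\mid x_i\in C_v\},\qquad H_x:=\{v\in V\mid x\in C_v\}.\]
The variety $\cC^j$ is irreducible. Denote by $\ev_j:\cC^j\to S^j$ the projection.

If $F(v,x)=0$ is a local equation of $\cC^1$, then $\gamma_v(x)$ is the line spanned by $d_vF\in T_v^*V$. Since $T_vV$ injects into $H^0(\cO_{C_v}(C_v))$, the variety $\Xi_v$ lies in no hyperplane. Differentiating the equations $F(v,x_i)=0$ shows that $\ev_j$ is a submersion wherever $V$ is smooth and the covectors $d_vF(v,x_i)$ are independent. Hence $\ev_j$ is dominant for $j\leqslant n$, and $\ev_n$ is generically finite. By definition, $G_V$ is the monodromy group of $\ev_n$.

By a dimension count, a given proper closed subset of $V$ contains no element of $\Sol(\bx)$ for general $\bx$, and no component of $H_x\cap H_y$ for general $(x,y)$. We therefore shrink $V$ freely, and assume it smooth. We may also replace $S$ by a birational model and the $C_v$ by their strict transforms.

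\begin{Definition}
Two members $v,v'\in H_x\cap H_y$ are \emph{linked at} $(x,y)$ if they lie on a common irreducible component of $H_x\cap H_y$.
\end{Definition}

Let $T\to S^2$ be the normalisation of $S^2$ in the algebraic closure of $\C(S^2)$ in $\C(\cC^2)$. The induced map
\[\tau:\cC^2\dashrightarrow T\]
has irreducible general fibers. Fix a dense open set $U\subset\cC^2$ on which $\ev_2$ is smooth and $\tau$ is a smooth morphism with irreducible fibers. For points $(v,x,y)$ and $(v',x,y)$ of $U$, we have
\begin{equation}\label{eq:tau}
v\text{ and }v'\text{ are linked at }(x,y)\iff \tau(v,x,y)=\tau(v',x,y).
\end{equation}

\section{Obstructions}\label{sec:obs}

In this section, we construct the map $\Psi$. A \emph{covering} of $S$ is a surjective, generically finite morphism $\pi:S'\to S$ from a smooth projective variety. We consider coverings up to birational equivalence over $S$.

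\begin{Definition}
A \emph{lifting} of $V$ is a family $V'$ on a covering $S'$ such that $\pi$ maps a general member of $V'$ birationally onto a member of $V$, and the induced map $V'\dashrightarrow V$ is dominant. Its \emph{degree} is $\deg\pi$. The family $V$ is \emph{primitive} if all its liftings have degree $1$.
\end{Definition}

The map $V'\dashrightarrow V$ is generically finite, of degree at most $\deg \pi$. The characteristic maps of $V'$ and $V$ correspond to each other, because $\pi$ is \'etale at a general point of a general member. In particular, $V'$ is ordinary if $V$ is.

We say that $C_v$ \emph{lifts} to $S'$ if some component of $\pi^{-1}(C_v)$ maps birationally onto $C_v$. If this holds for a Zariski dense set of $v$, then $V$ has a lifting on $S'$. Indeed, after a generically finite base change, the components of $\pi^{-1}(C_v)$ form separate families, each of constant degree over $C_v$.

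\begin{Proposition}\label{prop:lift}
The degrees of the liftings of $V$ are bounded, and $V$ has a primitive lifting $V'$, unique up to birational equivalence over $S$. Let $\Gamma$ be the group of birational automorphisms of $S'$ over $S$ that preserve $V'$. Then the general fibers of $V'\dashrightarrow V$ are $\Gamma$-orbits.
\end{Proposition}

\begin{proof}
Consider a lifting of degree $m$, and let $N$ and $N'$ be the degrees of $\ev_n$ for $V$ and $V'$. Then $N\cdot\deg(V'/V)=m^nN'$, so
\begin{equation}\label{eq:bound}
m^{n-1}\leqslant N.
\end{equation}
A lifting of a lifting is a lifting, so a lifting $V'$ of maximal degree is primitive.

Now let $V'$ be any primitive lifting and $V''$ any lifting, on $S''$. Let $W$ be a component of $V'\times_VV''$ dominating $V$. A general $(v',v'')\in W$ defines a lift of $C_{v'}$ to a fixed component of $S'\times_SS''$ dominating $S'$. As $V'$ is primitive, this component is birational to $S'$. It is thus the graph of a map $\rho:S'\dashrightarrow S''$ over $S$ with $\rho(C_{v'})=C_{v''}$. If $V''$ is also primitive, then $\rho$ is birational by symmetry. This gives uniqueness. Taking $V''=V'$ and letting $W$ vary gives the last assertion.
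\end{proof}

For $v\in\Sol(\bx)$, choose $v'\in V'$ above $v$, and let $x_i'$ be the unique point of $C_{v'}$ above $x_i$. The $\Gamma$-orbit of $(x_1',\dots,x_n')$ does not depend on $v'$. This orbit is $\Psi(v)$.

\begin{Lemma}\label{lem:obs}
The map $\Psi$ is surjective, and its fibers have equal cardinality. The group $G_V$ permutes these fibers and induces $\overline G_V$ on them. If $n\geqslant3$ and $V$ is not primitive, then $G_V$ is not the full symmetric group.
\end{Lemma}

\begin{proof}
The map $\ev_n$ factors through dominant, generically finite maps of irreducible varieties
\[\cC^n\dashrightarrow (S')^n/\Gamma\dashrightarrow \big((S')^2/\Gamma\big)\times S^{n-2}\dashrightarrow S^n,\]
the first of which induces $\Psi$. This proves the first two assertions. With $m=\deg\pi$, the other two maps have degrees $m^{n-2}$ and $m^2/|\Gamma|\geqslant m$. If $m\geqslant2$ and $n\geqslant3$, then $G_V$ preserves a non-trivial partition.
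\end{proof}

For families invariant under translations, the obstruction is homological.

\begin{Proposition}\label{prop:group}
Suppose that $S$ contains an algebraic torus or an abelian variety $S^\circ$ as a dense open set, and that $V$ is invariant under translations. Define $Q$ as in Theorem \ref{thm:special}.$c)$. Then $Q$ is finite, the primitive lifting lives on the isogeny onto $S^\circ$ with group $Q$, and $\Gamma=Q$. In particular, $\overline G_V=Q^n/Q\simeq Q^{n-1}$, acting on itself by translation.
\end{Proposition}

\begin{proof}
Composing $\pi$ with a translation gives another primitive lifting of $V$. By uniqueness, the branch locus of the normalisation of $S^\circ$ in $\C(S')$ is invariant under all translations, hence empty. This normalisation is therefore an isogeny, given by a sublattice of finite index in $H_1(S^\circ,\Z)$. A general member lifts to an isogeny exactly when the sublattice contains the image of $H_1(C^\circ,\Z)$. As the degrees of liftings are bounded, this image has finite index, and it defines the lifting of maximal degree.

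The translates of the members of $V'$ form an irreducible family which contains $V'$ and is a lifting of $V$. It has dimension $n$, so $V'$ is dense in it. Hence all deck transformations preserve $V'$.
\end{proof}

\section{Monodromy of the intersection of two curves}\label{sec:two}

In this section, $S$ is a surface, $n\geqslant3$, and $\gamma_v$ is birational onto its image. Let $P\subset V\times V$ be the complement of the diagonal. For general $(v,v')\in P$, let $M$ be the monodromy group of the finite set $I:=C_v\cap C_{v'}$ over $P$. For $x,y\in I$, write $x\sim y$ if $x=y$ or if $v$ and $v'$ are linked at $(x,y)$. Our goal is the following.

\begin{Proposition}\label{prop:two}
The relation $\sim$ is an $M$-invariant equivalence relation. The ordered $n$-tuples of distinct, pairwise equivalent points of $I$ form at most one $M$-orbit.
\end{Proposition}

We first choose a convenient model. Blowing up a point common to all general members decreases $C_v^2$, which stays non-negative. We may thus assume that there is no such point. After shrinking $V$, the normalisations $X_v$ of the curves $C_v$ form a smooth projective family $\cX\to V$, with a morphism $f:\cX\to S$. We regard $\gamma_v$ as a morphism on $X_v$.

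Shrinking $V$ again, we find a closed subset of $\cX$, finite and \'etale over $V$, such that every point $p\in X_v$ outside it has the following properties:
\begin{itemize}
\item[--] $f$ is a submersion at $p$, and $f|_{X_v}$ is an immersion at $p$;
\item[--] $p$ is the only point of its fiber, both for $f|_{X_v}$ and for $\gamma_v$.
\end{itemize}
We call the points of this subset \emph{special} and the other points \emph{regular}. Locally on $V$, the special points form finitely many sections $z$. Since there is no base point, we may assume that the differential of each $f\circ z$ is nowhere zero.

Near a regular point, the curves $C_v$ are graphs $w=\varphi(v,t)$ in local coordinates $(t,w)$ on $S$. The characteristic map is then represented by
\[\xi(t):=d_v\varphi(v,t)\in T_v^*V.\]

We will use the following observation several times. Let $q\in X_v$ and $q'\in X_{v'}$ satisfy $f(q)=f(q')$. Let $\nu$ be a covector on $S$ at this point which vanishes on $df(T_qX_v)$ and $df(T_{q'}X_{v'})$. Its pullbacks at $q$ and $q'$ are then covectors $\alpha\in T_v^*V$ and $\alpha'\in T_{v'}^*V$. Any deformation of $(q,q')$ that preserves the equality $f(q)=f(q')$ satisfies
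\begin{equation}\label{eq:conormal}
\alpha(\dot v)-\alpha'(\dot v')=0.
\end{equation}
If $q$ is regular and $\nu\neq0$, then $\alpha$ is non-zero and represents $\gamma_v(q)$.

Put $J:=\{(q,q')\in X_v\times X_{v'}\mid (v,v')\in P,\ f(q)=f(q')\}$. The projection $J\to P$ is finite. A general $C_{v'}$ avoids the images of the special points of $X_v$, and conversely. Over a general point of $P$, the fiber of $J$ therefore consists of pairs of regular points and is identified with $I$.

\begin{Lemma}\label{lem:orbit}
The relation $\sim$ is $M$-invariant, and the ordered pairs of distinct related points form at most one $M$-orbit.
\end{Lemma}

\begin{proof}
Consider the covering space of a dense open subset of $P$ formed by the $(v,v',x,y)$ with $x\neq y$ in $I$. It is an open subset of $\cC^2\times_{S^2}\cC^2$. Distinct regular points have distinct images under the characteristic map, so $\ev_2$ is a submersion at both $(v,x,y)$ and $(v',x,y)$. Every component of the covering space thus dominates both copies of $\cC^2$. For general $(v,v')$, all these points consequently lie in $U$. By \eqref{eq:tau}, the related pairs are the points of $U\times_TU$ above $(v,v')$. This variety is irreducible, since $\tau|_U$ is smooth with irreducible fibers.
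\end{proof}

\begin{Lemma}\label{lem:tangent}
The group $M$ contains the transposition of two related points.
\end{Lemma}

\begin{proof}
At a general point of $\cX$, the covectors $\xi,\xi',\xi''$ are independent, because $\Xi_v$ spans $\PP^{n-1}$ and $n\geqslant3$. The tangent direction map $\cX\dashrightarrow\PP(T_S)$, locally given by $(v,t)\mapsto(t,\varphi,\varphi_t)$, is thus generically a submersion, and $\varphi_{tt}$ is not constant along its fibers. Let $\widetilde Y$ be the component of $\cX\times_{\PP(T_S)}\cX$ containing the diagonal. It has dimension $2n-1$. At a general point $(p,p')\in\widetilde Y$, both $p$ and $p'$ are general in $\cX$, and the curves $C_v$ and $C_{v'}$ have contact of order exactly $2$. The closure $Y$ of the image of $\widetilde Y$ in $P$ is a prime divisor.

Near $(p,p')$, the variety $J$ is the smooth hypersurface $\varphi(v,t)=\varphi(v',t)$. It is a double cover of $P$ branched along $Y$. A small loop around $Y$ therefore exchanges two points $x,y\in I$.

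These two points are related. Indeed, the map
\[(v,t,s)\longmapsto\Big(t,\ s,\ \varphi(v,t),\ \frac{\varphi(v,s)-\varphi(v,t)}{s-t}\Big)\]
is a submersion near a general point with $s=t$, so it has connected smooth fibers on a small neighbourhood. For $s\neq t$, these fibers are open subsets of the varieties $H_x\cap H_y$. It suffices to choose $(p,p')$ close enough to the diagonal.

It remains to see that the loop fixes the other points of $I$. Let $(v,v')$ be general in $Y$, and let $(q,q')$ be a point above it at which $J\to P$ is not a local isomorphism. The two branches are not transverse, so some $\nu\neq0$ vanishes on $df(T_qX_v)$ and $df(T_{q'}X_{v'})$. As $J\to P$ is finite and $(v,v')$ is general in $Y$, the point $(q,q')$ extends to a local section of $J$ over $Y$. By \eqref{eq:conormal}, the covector $(\alpha,-\alpha')$ is conormal to $Y$. Applied to $(p,p')$, this shows that the two components of the conormal line of $Y$ are non-zero and represent $\gamma_v(p)$ and $\gamma_{v'}(p')$.

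If $q$ is regular, we deduce $\gamma_v(q)=\gamma_v(p)$, so $q=p$. Then $f(q')=f(p')$, so $q'=p'$. The same conclusion holds if $q'$ is regular.

Suppose finally that $q$ and $q'$ are both special. Since $(v,v')$ is general in $Y$, we have $f(z(v))=f(z'(v'))$ locally along $Y$, for two sections $z,z'$ of special points. Differentiating shows that the image of the transpose of $d(f\circ z)$ is the line $\gamma_v(p)$. Then $\gamma_v(p)$ belongs to a finite set depending only on $v$. This is impossible, because $p$ is general in $\cX$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
By the two lemmas, $M$ contains the transposition of any two distinct related points. If $x\sim y$ and $y\sim z$ for distinct $x,y,z$, then the transposition $(y\,z)$ sends $(x,y)$ to $(x,z)$, so $x\sim z$. Hence $\sim$ is an equivalence relation, and $M$ contains the symmetric group of each class. By Lemma \ref{lem:orbit}, $M$ is also transitive on the classes with at least two elements.
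\end{proof}

\section{Transpositions}\label{sec:transp}

We return to varieties $S$ of any dimension. This section is devoted to the next statement.

\begin{Theorem}\label{thm:linked}
Let $V$ be ordinary, let $\bx\in S^n$ be general, and let $v\neq v'$ be in $\Sol(\bx)$.
\begin{enumerate}
\item[$a)$] If $v$ and $v'$ are linked at $(x_1,x_2)$ and at $(x_2,x_3)$, they are linked at $(x_1,x_3)$.
\item[$b)$] If they are linked at $(x_i,x_j)$ for all $i\neq j$, then $G_V$ contains the transposition $(v\,v')$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lem:surface}
It suffices to prove Theorem \ref{thm:linked} when $S$ is a surface.
\end{Lemma}

\begin{proof}
Suppose $r=\dim S\geqslant3$, so that $\dim\Xi_v\geqslant2$. Let $\Sigma\subset S$ be the intersection of $r-2$ general hypersurfaces of large degree. Then $n+1$ general points of $\Sigma$ are general in $S$. Likewise, $n+1$ general points of $D_v:=C_v\cap\Sigma$ are general in $C_v$. By Bertini's theorem and adjunction on a resolution of $C_v$, the curve $D_v$ is integral and of positive geometric genus for general $v$.

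A dimension count shows that no member of $V$ contains $n+1$ general points of $S$, and that no member other than $C_v$ contains $n+1$ general points of $C_v$. So no member contains $\Sigma$, and $v\mapsto D_v$ identifies $V$ birationally with a family of curves on $\Sigma$. Its characteristic map is the restriction of $\gamma_v$.

The fiber of $\gamma_v$ through a general $x\in C_v$ has dimension at most $r-3$. Hence $r-2$ general hypersurfaces through $x$ meet it only at $x$. The restriction of $\gamma_v$ to $D_v$ is thus birational onto its image, which is not rational. The family on $\Sigma$ is therefore ordinary.

A general $\bx\in\Sigma^n$ is general in $S^n$. The two families have the same set $\Sol(\bx)$ and the same components of $H_{x_i}\cap H_{x_j}$. Finally, the monodromy group over $\Sigma^n$ is a subgroup of $G_V$.
\end{proof}

From now on in this section, $S$ is a surface and we use the notation of Section \ref{sec:two}. Let $Z$ be the $n$-fold fiber product of $\cX$ over $V$. It is smooth of dimension $2n$ and birational to $\cC^n$. Near a tuple of regular points $p_1,\dots,p_n$, the evaluation map $\ev:Z\to S^n$ reads
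\[(v,t_1,\dots,t_n)\longmapsto\big(t_i,\varphi_i(v,t_i)\big)_{1\leqslant i\leqslant n}.\]
Up to sign, its Jacobian is $\det(\xi_1,\dots,\xi_n)$, where $\xi_i:=d_v\varphi_i(v,t_i)$.

Since $\Xi_v$ is not a rational normal curve, its degree is at least $n$. By the general position theorem \cite[Ch.\,III, \S1]{ACGH}, a general hyperplane meets $\Xi_v$ transversally, in points any $n-1$ of which are independent. Choose $n$ of these points, and let $u\in T_vV$ define the hyperplane. We obtain a point of $Z$ at which the $p_i$ are regular and distinct, the $\xi_i$ span $u^\perp$, and
\begin{equation}\label{eq:R}
\sum_i\lambda_i\xi_i=0\ \text{ with all }\lambda_i\neq0,\qquad\langle\xi_i',u\rangle\neq0\ \text{ for all }i.
\end{equation}
The derivative of the Jacobian with respect to each $t_i$ is non-zero there. The point therefore lies on a unique component $R$ of the ramification divisor, along which the Jacobian vanishes to order one. All these properties hold at a general point of $R$. In particular, $\partial/\partial t_1$ is not tangent to $R$, and the kernel of $d\ev$ is spanned by $(u,0)$.

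Let $B$ be the closure of $\ev(R)$. In the next two lemmas, we assume that $B$ is a divisor. Then $\ev$ has ramification index $2$ along $R$. At a general point of $R$, the map $R\to B$ is a local isomorphism and the image of $d\ev$ is the tangent space of $B$. The conormal line of $B$ is thus spanned by
\begin{equation}\label{eq:B}
\sum_i\lambda_i\nu_i,\qquad\text{where }\nu_i:=dw_i-\partial_t\varphi_i\,dt_i\text{ is conormal to }C_v\text{ at }x_i.
\end{equation}

\begin{Lemma}\label{lem:proper}
The map $\ev$ is finite over a neighbourhood of a general point of $B$.
\end{Lemma}

\begin{proof}
Since $Z$ is irreducible, fibers of positive dimension occur only in codimension at least $2$ in $S^n$. It suffices to prove properness. Let $\overline V$ be the closure of $V$ in the Hilbert scheme. The map $\ev$ is proper outside the image of
\[Z_\infty:=\{(v,\bx)\mid v\in\overline V\setminus V,\ \bx\in C_v^n\}.\]
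We have $\dim Z_\infty\leqslant (n-1)+n$. If $B$ lies in this image, it is the image of a component of $Z_\infty$ of dimension $2n-1$. The non-empty fibers of that component over $\overline V\setminus V$ have pure dimension $n$. So $B$ is a union of products $A_1\times\dots\times A_n$ of irreducible curves.

We show that this is impossible. Take a general point $\bx$ of such a product meeting the general locus of $B$, and identify $B$ with $R$ near $\bx$. By \eqref{eq:B}, the curve $A_i$ is tangent to $C_v$ at $x_i$ for every $i$, and the same holds at nearby points of the product. Move $x_1$ along $A_1$ with $\dot t_1\neq0$, keeping $x_2,\dots,x_n$ fixed.

Differentiating $w_i=\varphi_i(v,t_i)$ gives $\langle\xi_i,\dot v\rangle=0$ for all $i$, so $\dot v$ is a multiple of $u$. The curve $C_v$ stays tangent to $A_2$ at $x_2$, so $\langle\xi_2',\dot v\rangle=0$. By \eqref{eq:R}, we get $\dot v=0$. Then $\partial/\partial t_1$ is tangent to $R$, a contradiction.
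\end{proof}

\begin{Lemma}\label{lem:unique}
There is exactly one ramification point of $\ev$ above a general point of $B$.
\end{Lemma}

\begin{proof}
Let $(v,p_1,\dots,p_n)\in R$ lie above a general $\bx\in B$, and let $(v',p_1',\dots,p_n')$ be another ramification point above $\bx$. As the $p_i$ are regular, we have $v'\neq v$. Both points extend to local sections of $\ev$ over $B$.

At the second point, the image of $d\ev$ is a proper subspace containing $T_\bx B$, so it equals $T_\bx B$. By \eqref{eq:B}, each $\nu_i$ vanishes on $df(T_{p_i'}X_{v'})$. The local map $B\to P$, $\bx\mapsto(v,v')$, has finite fibers because $x_i\in C_v\cap C_{v'}$. Its rank at a general point is thus $2n-1$. By \eqref{eq:conormal}, the image of its differential is annihilated by covectors of the form $(\xi_1,-\alpha_1')$ and $(\xi_2,-\alpha_2')$. These are independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linked}]
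By Lemma \ref{lem:surface}, we may assume that $S$ is a surface. Over a dense open subset of $S^n$, the triples $(v,v',\bx)$ with $v\neq v'$ in $\Sol(\bx)$ form a variety of pure dimension $2n$. It maps to $P$ with finite fibers, so each of its components dominates $P$. Hence $(v,v')$ is general in $P$ when $\bx$ is general, and $a)$ follows from Proposition \ref{prop:two}.

Let $\Omega$ be the variety of triples $(v,v',\bx)$ where $(v,v')\in P$ is general and the $x_i$ are distinct, pairwise equivalent points of $C_v\cap C_{v'}$. Assume that the hypothesis of $b)$ holds for some pair of solutions. By Proposition \ref{prop:two}, $\Omega$ is then irreducible of dimension $2n$, and it dominates $S^n$. The ordered pairs satisfying this hypothesis therefore form a single $G_V$-orbit. It suffices to transpose one of them.

At a general point of $R$, any two of the $\xi_i$ are independent, so $\ev_2$ is a submersion at each $(v,x_i,x_j)$. Locally, its fibers are smooth and connected. Thus any two nearby points of $Z$ with the same image $\bx$ are linked at all $(x_i,x_j)$.

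Suppose that $B$ is not a divisor. The general fibers of $R\to B$ are then curves. The pairs of distinct nearby points on such a curve form a manifold of dimension $2n$, which maps to $P$ with finite fibers. By the previous paragraph, this manifold contains a non-empty open subset of $\Omega$. Then $\Omega$ maps into $B$, although it dominates $S^n$.

So $B$ is a divisor. By Lemmas \ref{lem:proper} and \ref{lem:unique}, a small loop around $B$ exchanges the two solutions close to $R$ and fixes all the others. These two solutions are linked at all $(x_i,x_j)$.
\end{proof}

\section{Construction of the covering}\label{sec:cover}

We now show that the finite map $T\to S^2$ of Section \ref{sec:setting} can only be non-trivial if $V$ lifts to a non-trivial covering of $S$.

\begin{Proposition}\label{prop:irr}
If $V$ is ordinary and primitive, then $H_x\cap H_y$ is irreducible for general $(x,y)$.
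\end{Proposition}

\begin{proof}
A general member of $V$ lifts to the normalisation of $S$ in the algebraic closure of $\C(S)$ in $\C(\cC^1)$. By primitivity this covering is trivial, so $H_x$ is irreducible for general $x$. The two projections $\cC^2\to S$ then have irreducible general fibers, and so do the two projections $T\to S$. Let $m$ be the degree of $T\to S^2$. For general $z\in S$, the preimages $T^z$ of $S\times\{z\}$ and $T_z$ of $\{z\}\times S$ are therefore irreducible, normal and finite of degree $m$ over $S$. We have to show that $m=1$.

Write $\tau_{ij}:=\tau(v,x_i,x_j)$, a rational map on $\cC^n$. By Theorem \ref{thm:linked}.$a)$ and \eqref{eq:tau}, the map $\tau_{13}$ is constant on the general fibers of $(\tau_{12},\tau_{23},x_4,\dots,x_n)$. It thus factors rationally through the image $W$ of the latter map. Fix general $x_2,x_4,\dots,x_n$. The corresponding fiber of $W$ has dimension $2\dim S$ and lies in the irreducible variety $T^{x_2}\times T_{x_2}$, so it is dense there. We obtain a rational map
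\[T^{x_2}\times T_{x_2}\dashrightarrow T\qquad\text{over }S\times S.\]

Restrict this map to $T^{x_2}\times\{b\}$ for general $b\in T_{x_2}$. We find that, for general $z$, the variety $T^z$ is dominated over $S$ by the fixed variety $T^{x_2}$. The extension $\C(T^{x_2})/\C(S)$ has finitely many intermediate fields. Hence the $T^z$ fall into finitely many isomorphism classes over $S$.

For general $v$ and general $z\in C_v$, the map $x\mapsto\tau(v,x,z)$ lifts $C_v$ to $T^z$. So there is one covering of degree $m$ to which a Zariski dense set of members lift. As $V$ is primitive, $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\neq v'$ be solutions with $\Psi(v)=\Psi(v')$. They have lifts in the primitive lifting $V'$ which pass through the same points $x_1',\dots,x_n'$ above $\bx$. By Proposition \ref{prop:irr} applied to $V'$, the members of $V'$ through $x_i'$ and $x_j'$ form an irreducible variety. Its image lies in $H_{x_i}\cap H_{x_j}$ and contains $v$ and $v'$. By Theorem \ref{thm:linked}.$b)$, the transposition $(v\,v')$ belongs to $G_V$.

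Thus $G_V$ contains the product of the symmetric groups of the fibers of $\Psi$. By Lemma \ref{lem:obs}, it consists of all permutations that act on the set of fibers through an element of $\overline G_V$. This group is $\Sy_k\wr\overline G_V$.

Finally, $(i)\Rightarrow(ii)$ is Lemma \ref{lem:obs}, $(ii)\Rightarrow(iii)$ is Proposition \ref{prop:irr}, and $(iii)\Rightarrow(i)$ is Theorem \ref{thm:linked}.$b)$.
\end{proof}

\begin{Remark}\label{rem:rational}
On a surface, the assumption that $\Xi_v$ is not a rational normal curve served only to construct $R$. Theorem \ref{thm:linked}.$a)$, the irreducibility of $\Omega$ and Proposition \ref{prop:irr} hold as soon as $n\geqslant3$ and $\gamma_v$ is birational onto its image. Under these assumptions, $G_V$ is doubly transitive whenever $V$ is primitive.
\end{Remark}

\begin{Remark}
Let $D$ be a smooth ample divisor with trivial stabiliser in an abelian variety of dimension $n\geqslant3$. The characteristic map of the family of its translates is the Gauss map, which is finite. The group $Q$ of Proposition \ref{prop:group} vanishes by the Lefschetz theorem. Hence the $D^n$ translates through $n$ general points have full symmetric monodromy.
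\end{Remark}

\section{Severi varieties}\label{sec:severi}

In this section, we prove Theorems \ref{thm:any} and \ref{thm:special}. Let $V$ be a component of $V_\delta(L)$, and let $f:X\to S$ be the normalisation of a general member. We use the following standard facts, see \cite{DS}. The normal bundle $N_f=\omega_X\otimes f^*\omega_S^{-1}$ has degree
\[2g-2-K_S\cdot L=L^2-2\delta.\]
We have $n\geqslant\dim|L|-\delta$, and $T_vV$ is a subspace of $H^0(N_f)$ which defines $\gamma_v$. It is all of $H^0(N_f)$ if $S$ is a K3 surface, or if $S$ is rational and $K_S\cdot L<0$.

Put $\kappa:=\deg\Xi_v$. If $C'$ is a general member of a lifting of $V$, then the characteristic map is also given by sections of $\cO_{C'}(C')$. Therefore
\begin{equation}\label{eq:kappa}
(C')^2\geqslant\kappa>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Put $d:=A\cdot L\geqslant1$. The constants implied by $O(d)$ depend only on $(S,A)$. Since $L$ is effective, we have $|K_S\cdot L|=O(d)$ and $h^2(L)\leqslant h^0(K_S)$. Riemann--Roch then gives $n\geqslant g-O(d)$.

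$a)$ Let $e$ be the degree of $\gamma_v$ onto its image. We have
\[e\kappa\leqslant2g+O(d),\qquad\kappa\geqslant n-1\geqslant g-O(d).\]
Suppose $e\geqslant2$. If $c$ is large, these inequalities force $e=2$ and $\kappa<2(n-1)$. By Clifford's theorem, the hyperplane series on the normalisation of $\Xi_v$ is non-special. The geometric genus $g'$ of $\Xi_v$ is thus at most $\kappa-n+1=O(d)$.

As $A$ is very ample, some function of degree at most $d$ on $X$ does not factor through $\gamma_v$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St} gives $g\leqslant2g'+d-1=O(d)$, which is false for large $c$. So $e=1$. Then $\Xi_v$ has genus $g>0$, and $V$ is ordinary.

$b)$ The hypothesis gives $2g-2\geqslant cd-O(d)$. After enlarging $c$, the conclusion of $a)$ applies. By Clifford's theorem and Riemann--Roch on $X$,
\[\kappa\geqslant\min\{2(n-1),\,n-1+g\}\geqslant L^2-2\delta-O(d).\]
Suppose that $V$ has a lifting of degree $m\geqslant2$. As in \cite{No}, we apply the Hodge index theorem on $S'$. Since $C'\cdot\pi^*L=L^2$ and $(\pi^*L)^2=mL^2>0$, we get $(C')^2\leqslant L^2/m\leqslant L^2/2$. Together with \eqref{eq:kappa}, this yields $4\delta\geqslant L^2-O(d)$, which is false for large $c$. So $V$ is primitive, and Theorem \ref{thm:main} concludes.
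\end{proof}

\begin{Remark}\label{rem:sharp}
Let $\pi:S'\to S$ be a connected \'etale double cover, and let $L_0$ be sufficiently ample on $S$. The image of a general curve in $|\pi^*L_0|$ belongs to $|L|$ with $L=2L_0$, and has $\delta=L_0^2=L^2/4$ nodes. Lifting to $S'$ is a topological condition on the normalisation. A component of $V_\delta(L)$ containing this curve is therefore not primitive, and its group is not the full symmetric group.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:special}]
We first check that $V$ is ordinary. On a toric surface, a curve of positive genus has a two-dimensional Newton polygon, so $-K_S\cdot L\geqslant3$. In $b)$ and $c)$, we thus have $\deg N_f\geqslant2g+1$, and $\gamma_v$ embeds $X$.

In $a)$ and $d)$, we have $n=g\geqslant 3$ and $T_vV=H^0(\omega_X)$. In $d)$, this holds because $\dim|L|-\delta=g-2$ and translations contribute two more parameters. On a very general primitively polarised K3 surface, the curves in $|L|$ of a given genus $g\geqslant2$ with hyperelliptic normalisation move in dimension at most $2$, see \cite{FKP} and \cite[Remark 5.6]{KLM}. On an abelian variety, such curves move only by translation \cite{Pi}. So $X$ is not hyperelliptic, and $\gamma_v$ again embeds $X$. As $g>0$, the family is ordinary in all four cases.

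Parts $c)$ and $d)$ now follow from Theorem \ref{thm:main} and Proposition \ref{prop:group}.

For $a)$ and $b)$, we must show that $V$ is primitive. Suppose that it has a lifting of degree at least $2$. We may assume that $\pi$ contracts no $(-1)$-curve. As $S$ is simply connected, the ramification divisor $\Delta=K_{S'}-\pi^*K_S$ is non-zero. The space $T_vV$ generates $N_f$, so $\cX\to S$ is a submersion along $X$. Locally over $V$, this map factors through $S'$. Hence $\Delta$ is disjoint from a general lifted curve $C'$.

By \eqref{eq:kappa} and the Hodge index theorem, $\Delta^2<0$. Some component $E$ of $\Delta$ therefore has $\Delta\cdot E<0$ and $E^2<0$. Since $-K_S$ is nef,
\[K_{S'}\cdot E=\Delta\cdot E+K_S\cdot\pi_*E<0.\]
So $E$ is a $(-1)$-curve, the left-hand side equals $-1$, and $K_S\cdot\pi_*E=0$. By our choice of $S'$, the image of $E$ is a curve. This is impossible on a del Pezzo surface, which proves $b)$.

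In $a)$, take a limit $D'$ of members of $V'$ passing through a point of $E$. Since $D'\cdot E=C'\cdot E=0$, the divisor $D'$ contains $E$. Its pushforward lies in $|L|$ and is integral, because $L$ generates the Picard group. All other components of $D'$ are thus contracted by $\pi$, and so lie in $\Delta$. Then $(C')^2=C'\cdot D'=0$, contradicting \eqref{eq:kappa}.
\end{proof}

\section{Families with smaller monodromy}\label{sec:ex}

We end with two classical problems for which the family is not ordinary and the conclusion of Theorem \ref{thm:main} fails.

Let $(S,\Theta)$ be a general principally polarised abelian surface, and let $V$ consist of the translates $D+a$ of a general curve $D\in|2\Theta|$. Here $n=2$ and $\Xi_v$ is a line. The family is primitive by Proposition \ref{prop:group} and the Lefschetz theorem. Since $D=-D$, the involution $a\mapsto x_1+x_2-a$ acts on the eight solutions, freely for general $\bx$. It commutes with the monodromy, so $G_V\neq\Sy_8$.

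The second example is the problem of Apollonius. Both $V$ and $S$ are birational to the space of circles in the plane, and $C_v$ consists of the circles tangent to $v$. Here $n=3$ and $\Xi_v$ is a conic. Oriented circles are the points $(a,b,r)\in\C^3$, and oriented tangency reads $q(v-x)=0$ with $q=a^2+b^2-r^2$. They give a lifting of degree $2$ with two solutions, which is primitive by \eqref{eq:bound}. So $\Psi$ divides the eight tangent circles into four pairs.

Solving the equations $q(v-x_i)=0$ shows that a pair is separated by the square root of
\[q(x_1-x_2)\,q(x_1-x_3)\,q(x_2-x_3).\]
The four pairs correspond to the radii $(r_1,\pm r_2,\pm r_3)$. In the product of the four expressions, every factor occurs twice, so this product is a square. An element of $G_V$ preserving each fiber of $\Psi$ must therefore act non-trivially on an even number of them. In particular, $G_V$ contains no transposition.

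\end{document}
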